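\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: #2.}\ }

\title{How Many Outsiders Does It Take to Disrupt Trust?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderlini, Samuelson and Terlizzese show that any given invasion of low-trust agents destroys a high-trust equilibrium once scoundrels, who always cheat, are rare enough. We study their economy at all parameter values with three equilibria and for invasions of all sizes. A single critical size separates assimilation from disruption. It increases strictly with the share of scoundrels and with the social cost of cheating. It always lies between $r/2$ and $r$, where $r$ is the ratio of cheating by the other agents in the unstable equilibrium to that in the low-trust equilibrium. Neither constant can be improved. We also find the first two terms of the critical size as scoundrels vanish, and show that distrust can stay robust up to the point at which it ceases to be an equilibrium.

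\medskip\noindent\textsc{Keywords:} Trust, Invasion, Critical Mass, Social Norms.\\
\textsc{JEL Classification:} C72, C73, D02.
\end{abstract}

\section{Introduction}

A trusting society can absorb some distrustful newcomers. It cannot absorb too many. This paper asks where the line falls.

We work in the economy of \citet{AST}, henceforth AST. Cheaters suffer a stigma proportional to the probability that they are scoundrels, so that cheating becomes cheaper as it spreads. With few scoundrels there are a good and a bad equilibrium, separated by an unstable one. The main result of AST is that a fixed share of outsiders from the bad equilibrium overturns the good one if scoundrels are sufficiently rare. This is a limit result, and it comes with no rate. Away from the limit, their evidence that scoundrels protect trust against invasion is numerical. So is their evidence that trust is easier to overturn than distrust.

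We first show that there is exactly one critical share of outsiders, and that adding scoundrels always raises it.

Our main result locates this share. A natural benchmark is the share of outsiders that puts the average initial perception of cheating at the unstable equilibrium. The critical share is always below the benchmark, and always above half of it. Both ends of this range are approached. Trust is therefore more fragile than its basin of attraction suggests, by a factor of up to two and never more.

Finally, we examine the extremes. When scoundrels are rare, the critical share is asymptotically proportional to their number, and we compute both the constant and the next term. When scoundrels are so common that the bad equilibrium is about to disappear, one would expect a handful of trusting outsiders to upset it. This is so only if the stigma is weak.

Section \ref{model} recalls the model and describes earlier work. Section \ref{invasion} states the results, and Section \ref{discussion} comments on the mechanism and on what is left open. All proofs are in the Appendix.

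\section{The Model}\label{model}

The model, its equilibria and the adjustment process are those of AST.

\subsection{The Game}

A continuum of agents is randomly matched into pairs of a proposer and a receiver. The proposer offers $x\ge0$. Both get $x$ if the receiver is honest. If she cheats, the proposer gets nothing and she gets $2x$ less a cost. A share $q>0$ of receivers are scoundrels and always cheat. The others are responsives. Their cost is the sum of a private term, uniform on $[0,1]$, and the social term
\[
f(s)=\frac{\theta q}{q+(1-q)s}=\frac{\theta\eps}{s+\eps},\qquad \eps=\frac q{1-q}.
\]
Here $s$ is the perceived share of responsives who cheat, and $\theta>1$.

A proposer with perception $s_i$ optimally offers $x_i=\max\{f(s_i),(1+f(s_i))/2\}$. A responsive with perception $s_j$ then cheats with probability
\begin{equation}\label{zeta}
\zeta_{ij}=\min\{1,(x_i-f(s_j))^+\},
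\end{equation}
where the superscript $+$ denotes the positive part.

\subsection{Relation to the Literature}

The game comes from \citet{AT}, and is a relative of the trust game of \citet{BDM}. The closest results to ours, and the strongest we know of for this model, are in AST. Their Proposition 4 says that for each invasion size $\la>0$ there is a $q^*>0$ such that the good equilibrium is disrupted for $q\le q^*$. Their Corollary 1 is the mirror statement for the bad equilibrium. Their Proposition 5 shows that outcomes are ordered in $\la$ on $[0,1/2]$, with at most one critical value there. We use their argument on that interval, and their reduction of the dynamics to one equation. Their argument does not extend to larger invasions.

\citet{FT} and \citet{HSP} study how heterogeneous beliefs merge under fictitious play, and the latter paper links this process to equilibrium selection. Our main tool is the classical comparison principle for scalar differential equations. \citet{LNO} give rigorous tipping criteria for scalar equations with concave nonlinearities. Our equation has two stable states and is not concave.

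\subsection{Equilibrium}

Let
\[
s^*=(\theta-1)\eps,\qquad g(s)=\frac{1-f(s)}2=\frac{s-s^*}{2(s+\eps)}.
\]
The function $g$ is strictly increasing and strictly concave. A common perception $s$ induces cheating $g(s)^+$, and equilibria are the fixed points of $g^+$. The good equilibrium is $s=0$. Unless stated otherwise we assume
\[
q<\hat q(\theta)=\frac{4\theta-1-4\sqrt{\theta(\theta-1)}}{1+8\theta}.
\]
There are then two further equilibria $0<u<b$, the unstable one and the bad one ($s_u$ and $s_b$ in AST). They merge at $q=\hat q(\theta)$, and satisfy
\begin{equation}\label{roots}
u+b=\tfrac12-\eps,\qquad 2ub=s^*,\qquad g(s)-s=\frac{(s-u)(b-s)}{s+\eps}.
\end{equation}
Every pair $0<u<b$ with $u+b<1/2$ arises from exactly one $(\theta,q)$. We write
\[
r=u/b
\]
for the fraction of the way from the good to the bad equilibrium at which the unstable one sits.

\section{Robustness to Invasion}\label{invasion}

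\subsection{The Critical Invasion}

A share $\la\in[0,1]$ of agents are outsiders, with perception $s_0$. The rest are insiders, with perception $s_1$. Realized cheating is
\[
S=(1-\la)^2\zeta_{11}+\la(1-\la)(\zeta_{10}+\zeta_{01})+\la^2\zeta_{00},
\]
and perceptions follow
\begin{equation}\label{dyn}
\dot s_i=\delta(S-s_i),\qquad s_1(0)=0,\quad s_0(0)=b.
\end{equation}
The speed $\delta>0$ only rescales time, so we set $\delta=1$. The invasion is \emph{assimilated} if both perceptions tend to $0$, and \emph{disruptive} if both tend to $b$. The same system describes an invasion of the bad equilibrium by a share $1-\la$ of trusting agents.

\begin{proposition}\label{threshold}
There is a number $\la^*=\la^*(\theta,q)\in(0,1)$ such that every invasion with $\la\in[0,\la^*)$ is assimilated and every invasion with $\la\in(\la^*,1]$ is disruptive. If $\la=\la^*$, perceptions converge to $u$.
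\end{proposition}

The difficulty is that the most cheating occurs when a trusting proposer meets a distrustful receiver. Beyond $\la=1/2$ such meetings become rarer as $\la$ grows, so more outsiders can mean less cheating. We recover an ordering by dividing the outsiders' distance from $u$ by the frequency of these meetings.

\begin{proposition}\label{statics}
The critical size $\la^*(\theta,q)$ is continuous, and strictly increasing in both $q$ and $\theta$.
\end{proposition}

Scoundrels thus protect trust at every margin. For given $\la>0$ and $\theta$, the values of $q$ at which the invasion is disruptive form an interval $(0,q^*(\la))$.

\subsection{The Fragility of Trust}

Our main result is the following.

\begin{proposition}\label{bounds}
{\rm[\ref{bounds}.1]} For all $\theta>1$ and $0<q<\hat q(\theta)$,
\[
\frac r2<\la^*<r.
\]

{\rm[\ref{bounds}.2]} Over these parameters, $\inf\la^*/r=1/2$ and $\sup\la^*/r=1$.

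{\rm[\ref{bounds}.3]} Fix $\la\in(0,1)$ and let $\theta\downarrow1$, adjusting $q$ to hold $r$ fixed. The invasion is eventually assimilated if $r>\rho(\la)$, and eventually disruptive if $r<\rho(\la)$, where
\[
\rho(\la)=(1+\la)\left(\frac{\la(2-\la)}{1+\la}\right)^{1/(1-\la+\la^2)}.
\]
\end{proposition}

Since $r/(1+r)^2=ub/(u+b)^2$, the upper bound and \eqref{roots} turn ``sufficiently rare'' into an explicit condition. An invasion of size $\la$ is disruptive whenever $q<\hat q(\theta)$ and
\[
\frac{2(\theta-1)q(1-q)}{(1-3q)^2}\le\frac{\la}{(1+\la)^2}.
\]
The upper bound also proves the asymmetry that AST observe in simulations with $r=1/2$.

\begin{corollary}
If $r\le1/2$, then $\la^*<1-\la^*$. It takes strictly fewer outsiders to overturn the good equilibrium than to overturn the bad one.
\end{corollary}

Over the range they simulate, AST find $\la^*<0.4$ when $r=1/2$. That figure narrowly fails as a general bound. We have $\rho(0.4)=0.4998\ldots$, so $\la^*>0.4$ for $\theta$ close enough to one.

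When scoundrels are rare we can be much more precise.

\begin{proposition}\label{rare}
Fix $\theta>1$. Let $a=1-1/\theta$, let $v_\theta$ be the unique positive root of
\[
v^{2+a}=(2+a)v+\frac{2(1+a)}a,
\]
and let $c(\theta)=v_\theta\sqrt{2(\theta-1)/(1+av_\theta)}$. Then, as $q\to0$,
\[
\la^*(\theta,q)=(\theta-1)\,q\,\bigl(1+c(\theta)\sqrt q+O(q)\bigr).
\]
In particular, $q^*(\la)\sim\la/(\theta-1)$ as $\la\to0$.
\end{proposition}

To first order, each scoundrel offsets $\theta-1$ outsiders. The reason is that insiders make offers so generous that outside receivers cheat on all of them, and do so for a long time. The insiders' perception therefore climbs to about $\la$. Trust collapses if this exceeds $s^*\approx(\theta-1)q$, the level at which insiders begin to cheat one another. The second term reflects the outsiders' learning, and it is not small. For example, $c(2)\approx2.55$.

\subsection{The Persistence of Distrust}

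As $q\uparrow\hat q(\theta)$, the fall in a common perception needed to escape the bad equilibrium shrinks to zero. The required share $1-\la^*$ of trusting outsiders need not. Let $\gamma_c\approx0.611$ be the root in $(0.6,0.615)$ of
\begin{equation}\label{gammac}
(1-\gamma)^2(1+\gamma)^{1+\gamma}(2+\gamma)^{2+\gamma}=4,
\end{equation}
and let $\theta_c=1/(1-\gamma_c^2)\approx1.59$.

\begin{proposition}\label{fold}
{\rm[\ref{fold}.1]} If $\theta<\theta_c$, then $\la^*(\theta,q)\to1$ as $q\uparrow\hat q(\theta)$.

{\rm[\ref{fold}.2]} If $\theta>\theta_c$, then $\sup_{q<\hat q(\theta)}\la^*(\theta,q)<1$.
\end{proposition}

In the second case there is a positive share of trusting outsiders that the bad equilibrium withstands for every $q<\hat q(\theta)$. Their offers attract enough cheating to outweigh their own honesty.

\section{Discussion}\label{discussion}

Convexity of the social cost helps to make the basin of the good equilibrium small. It is not what pushes $\la^*$ below $r$. When all offers and cheating probabilities are interior,
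\[
S=\la g(s_0)+(1-\la)g(s_1)<g\bigl(\la s_0+(1-\la)s_1\bigr).
\]
Disagreement then lowers cheating. If this formula applied throughout, an invasion of size $r$ would be assimilated. The asymmetry comes from corner solutions. A generous offer raises an outsider's cheating, while a cautious offer cannot lower an insider's cheating below zero. Proposition \ref{bounds} shows that this force always prevails. By [\ref{bounds}.3] it survives even in a limit in which the social cost is linear over the relevant range.

We have no closed form for $\la^*$ at general parameter values, and Proposition \ref{fold} leaves out the case $\theta=\theta_c$. Our constants rely on the uniform private cost, the random matching and the common speed of adjustment assumed by AST. We have not considered outsiders who arrive gradually.

\appendix
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
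\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\bigskip
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Preliminaries}

Write $y=s_1$, $p=s_0$, $g_1=g(y)$, $g_0=g(p)$, $C=\zeta_{10}+\zeta_{01}$, and
\[
\mu=1-\la,\qquad \La=1-\mu^2,\qquad z=e^{-t}.
\]
By \eqref{dyn}, the gap $d=p-y$ equals $bz$. The system is therefore the scalar equation
\begin{equation}\label{scalar}
\dot y=S(y,y+bz)-y,\qquad y(0)=0.
\end{equation}

From \eqref{zeta} we get $\zeta_{ii}=g_i^+$, and three regions of states $y\le p$:
\[
\begin{array}{llll}
\text{I}: & y\le s^*, & C=\min\{1,f(y)-f(p)\}, & S=\la\mu C+\la^2g_0^+;\\[3pt]
\text{II}: & 0\le2g_1\le g_0, & C=2g_0-g_1, & S=S_2:=\La g_0+\mu(1-2\la)g_1;\\[3pt]
\text{III}: & 0\le g_0\le2g_1, & C=g_0+g_1, & S=S_3:=\la g_0+\mu g_1.
\end{array}
\]
In Region I we have $C\ge2g_0^+$. Hence
\begin{align}
&\La g_0^+\le S\le\La C/2 &&\text{if } y\le s^*,\label{lowreg}\\
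&S=\max\{S_2,S_3\}\le\La g_0+\mu^2g_1 &&\text{if } y\ge s^*.\label{highreg}
\end{align}
It follows that $0\le S\le1/2$, so $0\le y<p\le1/2$ along the solution. The formulas also show that $S$ is nondecreasing in $p$ for fixed $y$. To accommodate comparison paths we use the Region I formula for negative $y$ as well, with $C=1$ if $y\le-\eps$. The function $S$ is then locally Lipschitz on $\{y\le p,\ p>-\eps\}$.

We also use the abbreviations
\[
\beta=2b,\qquad\alpha=1-\beta,\qquad U=u+\eps=\alpha/2,\qquad V=\tfrac12-u=f(u)/2,
\]
so that $s^*=u\beta$ and $\theta\eps=\alpha V$. For $-\eps<y\le u\le p$, set
\[
h=p-u,\qquad k=u-y,\qquad A=\frac h{U+h},\qquad B=\frac k{U-k}.
\]
Then
\begin{equation}\label{AB}
g_0=u+VA,\qquad g_1=u-VB.
\end{equation}
Finally,
\begin{equation}\label{edge}
g_0=\frac{bz}{\beta z+\alpha f(u)}\qquad\text{when } y=s^*.
\end{equation}

An \emph{upper barrier} from time $t_0$ is a locally Lipschitz function $\bar y$ on $[t_0,\infty)$ such that $\bar y(t)\to u$, $\bar y(t_0)\ge y(t_0)$, and $\dot{\bar y}+\bar y\ge S(\bar y,\bar y+bz)$ almost everywhere. We also require that $\bar y$ not coincide with the solution $y$. A \emph{lower barrier} is defined by reversing the two inequalities. Note that a path $\bar y=\sigma-\text{const}\cdot z$ has $\dot{\bar y}+\bar y=\sigma$.

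\begin{lemma}\label{basic}
{\rm(i)} The perceptions have a common limit in $\{0,u,b\}$. This also holds if $q=\hat q$.

{\rm(ii)} If there is an upper barrier, the limit is $0$. If there is a lower barrier, it is $b$.

{\rm(iii)} If $y(t)\ge u$ for some $t$, the limit is $b$. If $p(t)\le u$ for some $t$, it is $0$.

{\rm(iv)} Assimilation and disruption each hold on a relatively open set of $(\la,\theta,q)$.
\end{lemma}

Part (i) and the first half of (iii) are due to AST. We include short proofs.

\begin{proof}
(i) We have $\dot y=g(y)^+-y+O(e^{-t})$. A level that is not an equilibrium can thus eventually be crossed in one direction only. So $y$ converges, and its limit must be an equilibrium.

(ii) Let $\bar y$ be an upper barrier. By the comparison principle, $\bar y-y$ is nonnegative, and it stays positive once it is positive. So it is eventually positive, and $\lim y\le u$. Suppose that $y\to u$. Near $(u,u)$ we have $S=S_3$, and $g'(u)>1$, so the right side of \eqref{scalar} is increasing in $y$ there. Then $\bar y-y$ is eventually nondecreasing and cannot tend to zero, a contradiction. Lower barriers are treated in the same way.

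(iii) If $y$ reaches $u$, then $\la>0$, and \eqref{highreg} gives $\dot y>g(y)-y\ge0$ whenever $y\in[u,b]$. So the limit is $b$.

Now let $t_0$ be the first time at which $p=u$. Then $\la<1$, and $S\le u$ at $t_0$ because $\dot p(t_0)\le0$. Consider $\bar y=u-bz$ for $t\ge t_0$. Along this path $g_0=u$. While $\bar y\le s^*$, the term $C$ is nonincreasing, so $S\le u$. Afterwards $S<u$ by \eqref{highreg}. Thus $\bar y$ is an upper barrier.

(iv) By (iii), assimilation is equivalent to $p(t)<u$ for some $t$, and disruption to $y(t)>u$ for some $t$. Both conditions survive small changes in the parameters.
\end{proof}

\section{Proof of Proposition \ref{threshold}}

Let $\phi(\la)=1/4$ for $\la\le1/2$, and $\phi(\la)=\la\mu$ for $\la\ge1/2$.

\begin{lemma}\label{scale}
Fix $P,d>0$, and let $p=u+\phi(\la)P$ and $y=p-d$. Then $(S-u)/\phi(\la)$ is nondecreasing in $\la$ on any subinterval of $(0,1)$ on which $y\le u$ and $p\le1/2$.
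\end{lemma}

\begin{proof}
Let $S_\la$ be the derivative of $S$ in $\la$ at a fixed state. For $\la\le1/2$ the state does not move, and, as in AST,
\begin{equation}\label{Slam}
S_\la=(1-2\la)(C-2g_1^+)+2\la(g_0^+-g_1^+)\ge0.
\end{equation}

Let $\la>1/2$, and let a prime denote the derivative under a common shift of $y$ and $p$. The function in the lemma is locally Lipschitz. Almost everywhere its derivative is $R/\phi$, where
\[
R=S_\la+\frac{2\la-1}{\la\mu}\,(S-u-hS')
\]
is computed from the formula for a region containing the state. We show that $R\ge0$ in each region. Concavity of $g$ gives $g_0-hg_0'\ge u$.

\emph{Region I.} Convexity of $f$ gives $C'\le0$. So $S-u-hS'\ge\mu(\la C-(1+\la)u)$, and
\[
\la R\ge\la(1-2\la)C+2\la^2u+(2\la-1)\bigl(\la C-(1+\la)u\bigr)=\mu u.
\]

\emph{Region II.} Here $S_\la=2\mu g_0+(4\la-3)g_1$ and $S-u-hS'\ge-\mu(\mu u+(2\la-1)g_1)$. So
\[
\la R\ge\mu\bigl(2\la g_0-g_1-(2\la-1)u\bigr)\ge\mu(u-g_1)\ge0.
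\]

\emph{Region III.} We have $hg_0'=VA(1-A)$ and $hg_1'=VA(1+B)^2/(1-A)$. With $\xi=(2\la-1)A/\mu\ge0$, substituting \eqref{AB} gives
\[
\frac{\la R}{\mu V}=\xi^2-\xi\left[2B+\frac{(A+B)^2}{1-A}\right]+A+B.
\]
It is therefore enough to show that
\begin{equation}\label{vertex}
2B+\frac{(A+B)^2}{1-A}\le2\sqrt{A+B}.
\end{equation}
Since $g_0\le2g_1$ and $u<1/4$, we have $A+2B\le u/V\le4u\le1$. Since $p\le1/2$, we have $A\le1-2u$, and hence $3A+2B\le2$. So $(A,B)$ lies in the polygon with vertices
\[
(0,0),\quad(0,\tfrac12),\quad(\tfrac12,\tfrac14),\quad(\tfrac23,0).
\]
The left side of \eqref{vertex} is convex, with values $0,\frac54,\frac{13}8,\frac43$ at these vertices. The right side is concave, with values $0,\sqrt2,\sqrt3,\sqrt{8/3}$. This proves \eqref{vertex}.
\end{proof}

We now prove the proposition. The size $0$ is assimilated and the size $1$ is disruptive. By Lemma \ref{basic}(iv) there is a smallest size $\la^*$ that is not assimilated, and it is not disruptive either. So $\la^*\in(0,1)$, and its path $(y^*,p^*)$ tends to $(u,u)$. Lemma \ref{basic}(iii) gives $y^*<u<p^*$ at all times.

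Fix $\la\in(\la^*,1)$, and put
\[
P(t)=\frac{p^*(t)-u}{\phi(\la^*)},\qquad \bar p=u+\phi(\la)P,\qquad\bar y=\bar p-bz.
\]
As $\phi$ is nonincreasing, $\bar y(0)\le0$, and Lemma \ref{scale} applies on $[\la^*,\la]$ at each $t$. It gives
\[
\dot{\bar y}+\bar y=u+\frac{\phi(\la)}{\phi(\la^*)}\bigl(S(y^*,p^*;\la^*)-u\bigr)\le S(\bar y,\bar p;\la).
\]
If $\la>1/2$, then $\bar y(0)<0$. If $\la\le1/2$, the displayed inequality is strict at $t=0$, by \eqref{Slam}. In both cases $\bar y$ is a lower barrier, and the size $\la$ is disruptive.\qed

\section{Proof of Proposition \ref{statics}}\label{pfstatics}

The probabilities \eqref{zeta} depend on the parameters only through $f(y)$ and $f(p)$. For fixed $\la$ we can thus write $S=\Sigma(1/f(y),1/f(p))$, where $\Sigma\ge0$ does not depend on $(\theta,q)$ and is nondecreasing in its second argument. The variable $Y=1/f(y)=(y+\eps)/(\theta\eps)$ satisfies
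\[
\dot Y=\frac1{\theta\eps}\,\Sigma\Bigl(Y,\,Y+\frac b{\theta\eps}z\Bigr)+\frac1\theta-Y,\qquad Y(0)=\frac1\theta.
\]
Raising $\theta$ or $q$ lowers $g(s)$ for every $s>0$, so it lowers $b$ and strictly raises $u$. It therefore weakly lowers both the right side of this equation and the initial value. By comparison, $Y(t)$ is nonincreasing in $\theta$ and $q$, up to and including $q=\hat q$.

Take $\la=\la^*(\theta,q)$, so that $Y\to1/(1-2u)$. After an increase in $\theta$ or $q$, the limit of $Y$ is no larger, while $1/(1-2u)$ is strictly larger. The invasion is then assimilated, so $\la^*$ has strictly increased. Continuity follows from Proposition \ref{threshold} and Lemma \ref{basic}(iv).\qed

\section{Proof of Proposition \ref{bounds}}

\subsection*{The upper bound}

Let $\la=r$, so that $u=\la b$ and $f(u)=1-\la\beta$. By Proposition \ref{threshold} it suffices to find a lower barrier. Set
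\[
n=\frac{\mu\beta}{1+\la},\qquad \kappa=\frac{n\la}{1-\la\beta},\qquad z_*=\frac\alpha{1-\kappa},\qquad \sigma=\frac{s^*}{1-z_*}=\frac{u\beta(1-\kappa)}{\beta-\kappa}.
\]
Since $\mu<1-\la\beta$, we have $0<\kappa<\beta$. Hence $z_*<1$ and $\sigma>u$. Define
\[
\bar y=\begin{cases}\sigma(1-z),& z\ge z_*,\\ u-u(1-\kappa)z,& z\le z_*.\end{cases}
\]
The two pieces meet at $\bar y=s^*$. We show that $S>\sigma$ on the first and $S\ge u$ on the second.

\step{1}{The first piece}
By \eqref{edge}, $g_0=b/(1+n)$ at $z_*$, while $g_0=b$ at $z=1$. In between, $p$ is affine in $z$, so $g_0\ge b/(1+n)$. By \eqref{lowreg}, $S\ge(1+\mu)u/(1+n)$. This exceeds $\sigma$, because
\begin{align*}
(1+\mu)(\beta-\kappa)-\beta(1+n)(1-\kappa)&\ge\mu\beta-\beta n-\kappa(1+\mu-\beta)\\
&=\frac{n\alpha(\mu^2+\la\alpha)}{1-\la\beta}>0.
\end{align*}

\step{2}{The second piece}
In the $(y,p)$ plane this piece is a segment ending at $(u,u)$, on which $k/d=\la(1-\kappa)$. Let $E$ be the state with $g_1=u/(1+\la)$ and $g_0=2u/(1+\la)$. At $E$ we have $S_2=S_3=u$. By \eqref{AB}, we also have $A=\kappa$ and $B=\la\kappa/\mu$ there, so that
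\[
\frac kd=\frac{B(1-A)}{A+B}=\la(1-\kappa).
\]
As $0<g_1<u$, the state $E$ lies on the segment.

Between $E$ and $(u,u)$, the function $S_3$ is concave and equals $u$ at both ends. So $S\ge u$ there. Between the start of the segment and $E$, the function $S_2$ goes from a value above $\sigma$ to $u$. It is concave if $\la\le1/2$. It is decreasing if $\la\ge1/2$, since $g_0$ falls and $g_1$ rises. Either way $S\ge S_2\ge u$. This proves that $\la^*<r$.

\subsection*{The lower bound}

Let $\la=r/2$, and put $\nu=1-\la/2$ and $w=1-2\la$. Then
\[
u=\la\beta,\qquad s^*=\la\beta^2,\qquad\La=2\la\nu,\qquad \La b=\nu u,\qquad f(u)=\alpha+\beta w.
\]
If $y$ never reaches $s^*$, the invasion is assimilated. Otherwise let $T$ be the first time at which it does. We construct an upper barrier from $T$. Let $z_T=e^{-T}$, and define $X$ by
\[
\nu z_T=\alpha(1+\beta X).
\]

If $X\le0$, take $\bar y=u-u\alpha z/z_T$. On this path $\bar y+\La d=u+uz(\nu-\alpha/z_T)\le u$. By \eqref{highreg} and strict concavity, $S<g(\bar y+\La d)\le u$, so $\bar y$ is an upper barrier. Assume from now on that $X>0$.

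\step{1}{Insiders cannot reach $s^*$ too early}
Before $T$, convexity of $f$ and \eqref{lowreg} give
\[
S\le\bar S:=\la\nu\min\{1,f(0)-f(b)\},\qquad f(0)-f(b)=\frac{\alpha\beta}{\alpha-2\la\beta}.
\]
Integrating \eqref{scalar} gives $s^*\le\bar S(1-z_T)$, that is, $\nu(1-z_T)\ge\max\{\beta^2,\beta-2\la\beta^2/\alpha\}$. In terms of $X$, these two inequalities read
\[
\la\le2\alpha\beta(1-X),\qquad 2\alpha^2\beta X\le\la(4\beta^2-\alpha).
\]
The first gives $X\le w$, since $4\alpha\beta\le1$. The second forces $4\beta^2>\alpha$, and so $\beta>1/3$. Substituting the first into the second gives $\alpha X\le(1-X)(4\beta^2-\alpha)$. In summary,
\begin{equation}\label{constraints}
X\le w,\qquad\beta>\tfrac13,\qquad\alpha\le4\beta^2(1-X).
\end{equation}

\step{2}{An inequality}
We claim that
\begin{equation}\label{key}
\frac{\mu^2}X-\nu\Bigl(1+\frac\alpha{1+\beta X}\Bigr)+\frac{\beta^2w}{\alpha+\beta w}>0.
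\end{equation}
Write $\mu=(1+w)/2$ and $\nu=(3+w)/4$, and hold $X$ and $\beta$ fixed. For $w\ge X$, the derivatives in $w$ of the three terms are at least $1/2$, $-1/2$ and $0$. We may therefore take $w=X$. As $\beta>1/3$ gives $3+X\le3(1+\beta X)$, the left side of \eqref{key} is then at least
\[
\frac{1-X}{4X}+\frac{\beta^2X}{\alpha+\beta X}-\frac{3\alpha}4
\ \ge\ \sqrt{\frac{\beta^2(1-X)}{\alpha+\beta X}}-\frac{3\alpha}4
\ \ge\ \frac12\sqrt{\frac\alpha{1-\alpha^2}}-\frac{3\alpha}4.
\]
The first step is the inequality of arithmetic and geometric means. The second uses \eqref{constraints} and its consequence $\alpha+\beta X\le1-\alpha/(4\beta)\le1-\alpha^2$. The last expression is positive because $\alpha(1-\alpha^2)\le2/(3\sqrt3)<4/9$.

\step{3}{The barrier}
Consider the function
\[
\Omega=U\Bigl(\frac\La k-\frac{\mu^2}h\Bigr),
\]
which is increasing in $y$ for fixed $d$. At time $T$ we have $k_T=u\alpha$ and $h_T=\beta U(\mu^2+\beta X)/\nu$, so $\Omega$ takes the value
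\[
\Omega_T=\frac{\nu X}{\mu^2+\beta X}>0.
\]
Let $\Gamma$ be the value of $\La g_0/u$ at $T$. By \eqref{edge}, $1/\Gamma=\beta/\nu+f(u)/(1+\beta X)$. Dividing \eqref{key} by $\nu$ and rearranging gives
\begin{equation}\label{key2}
\frac1{\Omega_T}-1>\frac{\alpha}{f(u)\Gamma}=\frac U{V\Gamma}.
\end{equation}
In particular, $\Omega_T<1$.

On the curve $\{\Omega=\Omega_T,\ 0<k\le k_T\}$, the coordinate $h$ is increasing in $k$ and tends to zero with it. The condition $h+k=bz$ thus defines a path $\bar y=u-k$ on this curve, which rises from $s^*$ at time $T$ toward $u$. It is an upper barrier provided that the derivative of $\Omega$ under the dynamics \eqref{dyn} is negative at every point of the curve.

The dynamics are $\dot k=(u-S)-k$ and $\dot h=-(u-S)-h$. Hence
\[
\dot\Omega=\Omega-U(u-S)\Bigl(\frac\La{k^2}+\frac{\mu^2}{h^2}\Bigr).
\]
By \eqref{highreg} and \eqref{AB},
\begin{equation}\label{gap}
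u-S\ge u-\La g_0-\mu^2g_1=V(\mu^2B-\La A)=VAB(1-\Omega).
\end{equation}
Using $\La h^2+\mu^2k^2=hk+(h-k)(\La h-\mu^2k)$ and $0<\Omega<1$, we also have
\[
ABU^2\Bigl(\frac\La{k^2}+\frac{\mu^2}{h^2}\Bigr)=\frac{U\bigl(U+\Omega(h-k)\bigr)}{(U+h)(U-k)}\ge\frac{U+\Omega h}{U+h}=1-(1-\Omega)A.
\]
On the curve, the last expression is smallest at $k=k_T$. There $g_1=0$ and $VB=u$, so the equalities in \eqref{gap} show that its value is $\Gamma$. Therefore
\[
\dot\Omega\le\Omega_T-\frac VU(1-\Omega_T)\Gamma<0
\]
by \eqref{key2}. The invasion is assimilated, so $\la^*>r/2$. This completes the proof of [\ref{bounds}.1].

\subsection*{Parts [\ref{bounds}.2] and [\ref{bounds}.3]}

For fixed $r$, \eqref{roots} shows that $\theta\downarrow1$ is equivalent to $b\to0$, and that $g(bs)/b\to s$ uniformly on bounded sets of $s\ge0$. Measure perceptions and cheating in units of $b$. Then $\zeta_{ij}\to(2s_j-s_i)^+$ uniformly on bounded sets. On bounded time intervals, the solution therefore converges to that of
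\[
\dot y=\la z+\la\mu(z-y)^+,\qquad y(0)=0.
\]
This solution is $y=\La(z^{\la\mu}-z)/(1-\la\mu)$ until $y=z$, which occurs when $z^{1-\la\mu}=\La/(1+\la)$. From then on $y+\la z$ is constant and equal to $\rho(\la)$. Both limiting perceptions thus tend to $\rho(\la)$. In these units $u$ equals $r$, so Lemma \ref{basic}(iii), applied at a large fixed time, gives [\ref{bounds}.3].

Since $\rho(\la)\le\La<1$, any size $\la<1$ is assimilated for suitable parameters, and then $\la^*/r>\la$. So the supremum in [\ref{bounds}.2] is $1$. As $q\to0$ with $\theta$ fixed, $r=s^*/(2b^2)\sim2(\theta-1)q$. Proposition \ref{rare}, whose proof does not use the present result, then gives $\la^*/r\to1/2$.\qed

\section{Proof of Proposition \ref{rare}}

Write $c=c(\theta)$ and $\eta=\sqrt\eps$, and change variables by
\[
\la=s^*(1+L\eta),\qquad y=s^*(1-\eta W),\qquad z=\eta Z,
\]
with $L\in[c/2,2c]$. Let $Z_1=\theta/(2c)$, and fix $Z_0>2\theta v_\theta/c$ with $aZ_0(Z_0-2c)\ge3\theta$. Throughout, $\eta$ is small, and the constants in error terms depend only on $\theta$. Note that $b=1/2+O(\eta^2)$ and $u=s^*(1+O(\eta^2))$.

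\step{1}{A limit equation}
For $j=0,1$, let $y_j$ solve
\[
\dot y=\la\mu\min\{1,f(y)-f(y+bz)\}+j\la^2-y,\qquad y(0)=0.
\]
Since $x_1\ge f(y)$, the true solution is at least $y_0$. By the Region I formula, it is at most $y_1$ for as long as $y_1\le s^*$.

Both auxiliary solutions satisfy $0\le y_j\le\la(1-z)$, which gives $W\ge Z-L$. Moreover,
\[
f(y)=\frac1{1-a\eta W}\ge1+a\eta W,\qquad f(y+bz)\le\frac{3\theta\eta}Z.
\]
So the minimum equals $1$ while $Z\ge Z_0$. Solving the equation on that range gives $W=Z_0-L+O(\eta)$ at $Z=Z_0$.

For $Z\in[Z_1,Z_0]$ and bounded $W$, we have $f(y+bz)=2\theta\eta/Z+O(\eta^2)$. Up to an error $O(\eta)$, both equations then become
\begin{equation}\label{limit}
\dot W=-L-W+\Bigl(\frac{2\theta}Z-aW\Bigr)^+,\qquad\dot Z=-Z.
\end{equation}
Let $W_L(Z)$ solve \eqref{limit} with $W_L(Z_0)=Z_0-L$. By Gronwall's inequality, both auxiliary solutions satisfy $W=W_L+O(\eta)$ on $[Z_1,Z_0]$.

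\step{2}{Solving the limit equation}
Let
\[
\Psi(v)=\frac{v^{1+a}+(1+a)/v-(2+a)}{(1+a)(2+a)}.
\]
Then $\Psi\ge0$, $\Psi(1)=0$, and $-v\Psi'=-1-(1+a)\Psi+1/v$. The equation for $v_\theta$ says that $av_\theta\Psi(v_\theta)=1$. By convexity of $v^{2+a}-(2+a)v$, its positive root is unique and exceeds $1$, and $av\Psi(v)\le1$ for $0<v\le v_\theta$. It follows that
\[
W_c(Z)=\begin{cases}Z-c,& Z\ge2\theta v_\theta/c,\\[2pt] c\,\Psi\bigl(cZ/(2\theta)\bigr),& Z\le2\theta v_\theta/c.\end{cases}
\]
Indeed, the definition of $c$ makes both pieces equal $c/(av_\theta)$ at the junction. The term $2\theta/Z-aW$ is nonpositive on the first piece and nonnegative on the second, and each piece solves \eqref{limit}. Thus $W_c\ge0$, with equality at $Z=2\theta/c\in[Z_1,Z_0]$.

The right side of \eqref{limit} has Lipschitz constant at most $2$ in $W$. So $W_c-(L-c)/2$ is a supersolution if $L\ge c$, and a subsolution if $L\le c$. Comparison gives
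\[
W_L\le W_c-\frac{L-c}2\quad\text{if }L\ge c,\qquad W_L\ge W_c+\frac{c-L}2\quad\text{if }L\le c.
\]

\step{3}{The two outcomes}
Let $K$ be a large constant. If $L=c+K\eta$, then at $Z=2\theta/c$ we have $y\ge y_0\ge s^*(1+K\eta^2/2-O(\eta^2))>u$. The invasion is disruptive by Lemma \ref{basic}(iii).

If $L=c-K\eta$, then $y\le y_1<s^*$ for all $Z\ge Z_1$. For $Z\le Z_1$, at $y=s^*$ we have
\[
S=\La g_0\le\la\bigl(1-f(s^*+b\eta Z_1)\bigr)\le s^*(1+c\eta)\bigl(1-4c\eta+O(\eta^2)\bigr)<s^*.
\]
So $y$ never reaches $s^*$, and the invasion is assimilated.

Hence $\la^*=s^*(1+c\eta+O(\eta^2))$. As $\eps=q+O(q^2)$, this is the claim.\qed

\section{Proof of Proposition \ref{fold}}

Let $q=\hat q(\theta)$, so that $u=b$ and $U=V$. Put $\gamma=b/U$. From $\theta\eps=2U^2$, $\eps=U-b$ and $U+b=1/2$, we get $\theta=1/(1-\gamma^2)$.

\step{1}{A few trusting agents}
We can write
\[
S=g_0^++\mu(C-2g_0^+)-\mu^2(C-g_0^+-g_1^+).
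\]
Both brackets are Lipschitz on $\{0\le y\le p\le1/2\}$ and vanish when $y=p$. So $|S-g_0^+|\le K\mu e^{-t}$ for a constant $K$. By \eqref{roots}, the variable $h=p-b$, now of either sign, satisfies
\begin{equation}\label{hbounds}
-h^2/\eps-K\mu e^{-t}\le\dot h\le K\mu e^{-t}.
\end{equation}
On bounded time intervals $h=O(\mu)$ as $\mu\to0$, and so $g_0^+-p=O(\mu^2)$. Hence $h(T)/\mu\to\int_0^T(C-2b)\,dt$, where the integrand is evaluated at $p=b$ and $y=b(1-z)$. On that path $g_1=b(1-\omega)$ with $\omega=z/(1-\gamma z)$. The formulas for the three regions give $C-2b=b\psi$, where
\[
\psi=\begin{cases}-\min\{\omega,1-\omega\},&\omega\le1,\\ 2\min\{\omega-1,1/\gamma\},&\omega\ge1.\end{cases}
\]
Let $J(\gamma)=\int_0^\infty\psi\,dt=\int_0^1\psi\,dz/z$.

Suppose that $J<0$. Choose $T$ with $b\int_0^T\psi\,dt+Ke^{-T}<0$. For every small $\mu>0$, \eqref{hbounds} gives $\lim h<0$, so $p<u$ at some finite time. This remains true for $q$ slightly below $\hat q$. By Lemma \ref{basic}(iii), $\la^*>1-\mu$ for such $q$. Hence $\la^*\to1$.

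Suppose that $J>0$. Choose $T$ with $b\int_0^T\psi\,dt>2Ke^{-T}$. Then choose $\mu>0$ so small that $h(T)>2K\mu e^{-T}$ and $4K\mu\le\eps$. Comparison in \eqref{hbounds} gives $h\ge2K\mu e^{-t}$ for $t\ge T$, so the limit is $b$. By Section \ref{pfstatics}, the limit of $Y$ is at least as large for every $q<\hat q$, while $1/(1-2u)$ is strictly smaller. The size $1-\mu$ is therefore disruptive for all $q<\hat q$.

\step{2}{The sign of $J$}
We show that $J$ is strictly increasing on $(0,1)$. Since $dz/z=d\omega/(\omega(1+\gamma\omega))$, the range $\omega\le1$ contributes
\[
-\int_0^1\frac{\min\{\omega,1-\omega\}}{\omega(1+\gamma\omega)}\,d\omega,
\]
which is strictly increasing in $\gamma$. For the range $\omega\ge1$, note that $\partial\omega/\partial\gamma=\omega^2$ at fixed $z$. If $\gamma^2+\gamma\le1$, the cap $1/\gamma$ never binds, so this contribution is increasing. Otherwise the cap binds for $z\ge(1+\gamma)/(\gamma(2+\gamma))$, and half the derivative of the contribution is
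\[
\int_1^{1+1/\gamma}\frac{\omega\,d\omega}{1+\gamma\omega}-\frac1{\gamma^2}\log\frac{\gamma(2+\gamma)}{1+\gamma}
\ \ge\ \frac1{\gamma(1+\gamma)}-\frac{\gamma^2+\gamma-1}{\gamma^2(1+\gamma)}=\frac{1-\gamma}{\gamma^2}>0.
\]
Finally, for $\gamma^2+\gamma\le1$, integration by partial fractions gives
\[
\gamma J(\gamma)=\log\frac4{(1-\gamma)^2(1+\gamma)^{1+\gamma}(2+\gamma)^{2+\gamma}}.
\]
This is negative at $\gamma=0.6$ and positive at $\gamma=0.615$. So the root $\gamma_c$ of \eqref{gammac} is well defined, and $J$ has the sign of $\theta-\theta_c$.\qed

\end{document}
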